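\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Raz's theorem on configurations of lines in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n\ge4$ distinct lines in $\C^3$, indexed by the vertices of a graph $G$, such that
adjacent vertices correspond to lines that meet. Raz proved that these conditions generically force
the lines to be all concurrent or all coplanar exactly when $G$ is $3$-connected and redundantly
rigid. Her proof depends on the Jackson--Jord\'an inductive construction of such graphs and on
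Hendrickson's theorem. We give a short direct proof of both directions, which assumes no result
from rigidity theory. The generic global rigidity of these graphs in the plane follows as a corollary.
\end{abstract}

\section{Introduction}

We say that two lines in $\C^3$ {\it meet} if they have a common point in projective space, and
that they are {\it skew} otherwise. Likewise, parallel lines count as concurrent. A sequence
$L=(\ell_1,\ldots,\ell_n)$ of lines has an {\it intersection graph} $G_L$ on $[n]=\{1,\ldots,n\}$,
whose edges record the pairs that meet. It {\it realizes} a graph $G$ on $[n]$ if $G\subset G_L$.

If $G_L=K_n$, the lines are all concurrent or all coplanar. Indeed, suppose that two distinct
lines meet at $o$ and span the plane $h$. A line meeting both passes through $o$ or lies in $h$,
and a line through $o$ that is not in $h$ is skew to every line of $h$ that avoids $o$.

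Which graphs $G$ force $G_L=K_n$ for all generic realizations by distinct lines? For $n\ge 4$,
Raz~\cite{Raz} showed that these are exactly the {\it Hendrickson graphs}, that is, the
$3$-connected redundantly rigid graphs. She also determined when the variety of realizations has the
least possible dimension, $2n+3$. We reprove both characterizations in full
(Theorems~\ref{lamaniff} and~\ref{hendiff}).

Raz's proof of sufficiency follows a construction of $G$ from $K_4$ by edge additions and
$1$-extensions. The existence of this construction is a difficult theorem of Jackson and
Jord\'an~\cite{JJ}. For necessity she invokes Hendrickson's theorem~\cite{Hen}. We know of no other
proof of her theorem; see~\cite{HMPS} for later work on these varieties. Its planar counterpart, that
Hendrickson graphs are generically globally rigid, has shorter proofs by Tanigawa~\cite{Tan} and by
Jord\'an and Vill\'anyi~\cite{JV}. Both are inductions within the class of Hendrickson graphs. They
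need structural lemmas in order to stay in this class, and they use the theorem of Gortler, Healy
and Thurston~\cite{GHT} that global rigidity is a generic property.

The proof below never passes to a smaller Hendrickson graph. We fix a component of maximal
dimension, and consider the graph $H$ of all pairs of lines that meet throughout it. A dimension count
gives one local property of $H$: {\it if a vertex outside a rigid set has at least three neighbors
in that set, then these neighbors form a clique}. Three short combinatorial steps then show that
$H$ is complete. For necessity, the main step is to maximize the length of one edge of a planar
framework. The only outside results used are the textbook facts in the Appendix.

Several ideas come from earlier work. Deleting a line of degree at most three and counting
transversals is Raz's method; we carry it out relative to a rigid subset. The local property is an
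analogue of the vertex-removal lemmas of Jackson, Jord\'an and Szabadka~\cite{JJS} and
Tanigawa~\cite[Lemma 4.1]{Tan}, and the device of adding forced edges is used in~\cite{Tan,JV}. The
count in Step 2 of Section~\ref{sec:proof} is that of~\cite[Theorem 3.2]{JJ}, and goes back to
Lov\'asz and Yemini~\cite{LY}. Studying the motion left by deleting an edge is Hendrickson's
idea~\cite{Hen}.

\section{The variety $X_G$}

We use the setting of~\cite{Raz}. Throughout, $n\ge2$ and the lines of a configuration are
non-horizontal. The line $\{(a,b,0)+t(c,d,1)\mid t\in\C\}$ is identified with
$(a,b,c,d)\in\C^4$, so a point $x\in\C^{4n}$ is a sequence $L(x)$ of $n$ lines. The lines
$\ell_i,\ell_j$ meet if and only if
\begin{equation}\label{meet}
g_{ij}:=(a_i-a_j)(d_i-d_j)-(b_i-b_j)(c_i-c_j)=0 .
\end{equation}
Let $\hat X_G\subset\C^{4n}$ be the set of realizations of $G$ by pairwise distinct lines, and let
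$X_G$ be its Zariski closure. A point of $X_G$ is {\it generic} if it is a regular point of an
irreducible component of maximal dimension. Choosing a point of $\C^3$, and then $n$ lines through
it, shows that
\begin{equation}\label{lower}
\dim X_G\ge 2n+3\quad\text{for every graph $G$ on $[n]$.}
\end{equation}

We need one elementary fact about transversals (compare~\cite[Lemma 7]{Raz}).

\begin{lemma}\label{trans}
The lines that meet $k\le3$ given distinct lines form a set of dimension at most $4-k$, unless
$k=3$ and the given lines meet pairwise.
\end{lemma}

\begin{proof}
We work in projective space. The cases $k\le1$ are clear. If $\ell_1,\ell_2$ meet, a transversal
passes through their common point or lies in their common plane. If they are skew, their
transversals are parametrized by the irreducible surface $\ell_1\times\ell_2$. This settles $k=2$.

For $k=3$ we may assume that $\ell_1,\ell_2$ are skew. By irreducibility, it suffices to find one
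transversal of $\ell_1,\ell_2$ that misses $\ell_3$. At most one point of $\ell_1$ lies on $\ell_3$,
and at most one plane through $\ell_2$ contains $\ell_3$. So we can choose
$y\in\ell_1\setminus\ell_3$ such that the plane spanned by $y$ and $\ell_2$ meets $\ell_3$ in a
single point $z$. Any line of this plane that passes through $y$ and avoids $z$ will do.
\end{proof}

\section{Laman graphs}

We write $V(F)$ for the set of endpoints of a set $F$ of edges.

\begin{definition}
A set of edges is {\it sparse} if each of its nonempty subsets $F$ satisfies $|F|\le2|V(F)|-3$. A
{\it circuit} is a minimal set that is not sparse. A {\it Laman graph} on a set $S$, with
$|S|\ge2$, consists of $2|S|-3$ edges inside $S$ that form a sparse set. A set $S$ of vertices of a
graph is {\it rigid} if the graph contains a Laman graph on $S$. A graph is {\it rigid} if its whole
vertex set is.
\end{definition}

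Thus rigidity is a purely combinatorial notion here. Adding a new vertex of degree two to a Laman
graph clearly gives a Laman graph. Hence a rigid set stays rigid when we add a vertex with at least
two neighbors in it. In particular, cliques with at least two vertices are rigid.

\begin{definition}
A graph is {\it closed} if, whenever $S$ is rigid and $v\notin S$ has at least three neighbors in
$S$, these neighbors are pairwise adjacent.
\end{definition}

For an irreducible component $X$ of $X_G$, let $H_X\supset G$ be the graph on $[n]$ whose edges are
the pairs $ij$ for which $g_{ij}$ vanishes identically on $X$. The following theorem contains all the
geometry needed for sufficiency.

\begin{theorem}\label{laman}
If $G$ is a rigid graph on $[n]$, then $\dim X_G=2n+3$. Moreover, $H_X$ is closed for every
irreducible component $X$ of this dimension.
\end{theorem}

We first recall some well-known properties of circuits, with their proofs.

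\begin{lemma}\label{circ}
{\rm(a)} A circuit $C$ has minimum degree exactly three. Deleting a vertex $v$ of degree three
leaves a Laman graph on $V(C)\setminus\{v\}$.

\noindent{\rm(b)} The sparse sets are the independent sets of a matroid.
\end{lemma}

\begin{proof}
(a) By minimality, a circuit on $k$ vertices has exactly $2k-2$ edges. So $k\ge4$, and the average
degree is less than four. Deleting a vertex of degree $d$ leaves a sparse set, so
$2k-2-d\le2(k-1)-3$. Thus $d\ge3$, and if $d=3$ the remaining graph is Laman.

(b) Let $C,C'$ be distinct circuits with a common edge. Suppose they have $k$ and $k'$ vertices,
$j$ of them in common. Since $C\cap C'$ is sparse,
$$|C\cup C'|\ge(2k-2)+(2k'-2)-(2j-3)=2(k+k'-j)-1 .$$
So $C\cup C'$ still contains a circuit after any one edge is deleted, and Lemma~\ref{matroid} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{laman}}

Let $X$ be any irreducible component of $X_G$, and put $H=H_X$. Rigidity and adjacency will refer
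to $H$. The points of $X$ whose lines are distinct and have intersection graph exactly $H$ form a
dense open subset $U$ of $X$. For $W\subset[n]$, let $\delta(W)$ be the dimension of the projection
of $U$ onto the lines indexed by $W$. Let $r(W)$ be the matroid rank of the set of edges of $H$
inside $W$, and put
$$\eps(W):=\delta(W)+r(W)-4|W| .$$
For a rigid set $S$ this reads $\eps(S)=\delta(S)-(2|S|+3)$. We claim that
\begin{equation}\label{mono}
\eps(W)\le\eps(S)\quad\text{whenever $S$ is rigid and $S\subset W$.}
\end{equation}

Suppose that $T:=W\setminus S$ is nonempty. By induction on $|T|$, it suffices to find $v\in T$ with
$\eps(W)\le\eps(W')$, where $W':=W\setminus\{v\}$. Extend a Laman graph on $S$ to a maximal sparse
set $B$ of edges of $H$ inside $W$, so that $|B|=r(W)\le2|W|-3$. At most $2|T|$ edges of $B$ have an
endpoint in $T$, and fewer than $2|T|$ have both endpoints in $T$. The degrees in $B$ of the vertices
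of $T$ therefore sum to less than $4|T|$. Choose $v\in T$ of degree $k\le3$ in $B$. We bound
$\delta(W)-\delta(W')$ by Lemmas~\ref{trans} and~\ref{fiber}, in two cases.

Suppose that $k=3$ and that the neighbors $u_1,u_2,u_3$ of $v$ in $B$ form a triangle of $H$. Since
$K_4$ is a circuit, $vu_3$ is spanned by this triangle and $vu_1,vu_2$. Hence $r(W)\le r(W')+2$.
Since $\ell_v$ meets $\ell_{u_1}$ and $\ell_{u_2}$, we also have $\delta(W)\le\delta(W')+2$.

In every other case, $r(W)\le r(W')+k$ and $\delta(W)\le\delta(W')+4-k$. Either way
$\eps(W)\le\eps(W')$, which proves~\eqref{mono}.

Now let $S$ be any rigid set, and let $ij$ be an edge inside it. The sets $\{i,j\}$ and $[n]$ are
also rigid, and pairs of meeting lines form a set of dimension $7$. By~\eqref{mono},
$$\dim X-(2n+3)=\eps([n])\le\eps(S)\le\eps(\{i,j\})\le0 .$$
Together with~\eqref{lower}, this gives $\dim X_G=2n+3$.

If $\dim X=2n+3$, equality holds throughout, so $\delta(S)=2|S|+3$ for {\it every} rigid set $S$.
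Suppose that $v\notin S$ has at least three neighbors in such a set. Then $S\cup\{v\}$ is rigid too,
so $\delta(S\cup\{v\})=\delta(S)+2$. If two of these neighbors were nonadjacent, Lemma~\ref{trans},
applied to them and a third neighbor, would give $\delta(S\cup\{v\})\le\delta(S)+1$. Hence $H$ is
closed.
\hfill$\square$

\section{Hendrickson graphs}

\begin{definition}
A graph is {\it redundant} if it is rigid after the deletion of any one edge. It is
{\it $3$-connected} if it has at least four vertices and is connected after the deletion of any set of
at most two vertices. A {\it Hendrickson graph} is a graph with both properties.
\end{definition}

\begin{theorem}\label{hend}
If $G$ is a Hendrickson graph on $[n]$, then every $(2n+3)$-dimensional irreducible component $X$
of $X_G$ lies in $X_{K_n}$. In particular, each point of $X$ represents $n$ concurrent or $n$
coplanar lines.
\end{theorem}

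For the proof, call two edges of a graph {\it equivalent} if they are joined by a sequence of edges
in which consecutive members lie in a common triangle. This partitions the edges into {\it classes}.

\begin{lemma}\label{grow}
Let $F$ be a class. If a proper subset $S$ of $V(F)$ contains both endpoints of an edge of $F$, then
some triangle of $F$ has exactly two vertices in $S$. Consequently, $F$ contains a Laman graph on
$V(F)$.
\end{lemma}

\begin{proof}
Follow a sequence as above from an edge of $F$ inside $S$ to an edge of $F$ not inside $S$. The
first step that leaves $S$ gives the triangle. For the second assertion, start with one edge, and
repeatedly use the first assertion to add a vertex of degree two.
\end{proof}

\subsection{Proof of Theorem~\ref{hend}}\label{sec:proof}

The graph $H=H_X$ is closed, by Theorem~\ref{laman}. Since it contains $G$, it is $3$-connected and
redundant. Every edge $e$ of $H$ lies in a circuit, because adding $e$ to a Laman graph on $[n]$ in
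$H-e$ destroys sparsity. We deduce from these properties that $H=K_n$. A dense subset of $X$ then
lies in $\hat X_{K_n}$, and the theorem follows.

\medskip
\noindent{\it Step 1. Every circuit of $H$ lies in a single class.}
Otherwise, take a counterexample $C$ with the fewest vertices. Let $v$ have degree three in $C$, with
neighbors $u_1,u_2,u_3$. The set $V(C)\setminus\{v\}$ is rigid, by Lemma~\ref{circ}(a). Since $H$ is
closed, $\{v,u_1,u_2,u_3\}$ is a clique. Its six edges form a circuit $D$, which lies in one class.
Choose $e\in C$ outside that class. By circuit elimination (Lemma~\ref{matroid}), there is a circuit
$C'$ with
$$e\in C'\subset (C\cup D)\setminus\{vu_3\} .$$
Only two edges at $v$ are available, so $C'$ avoids $v$ and has fewer vertices than $C$. It cannot be
a proper subset of $C$, so it contains an edge of $D$ as well as $e$. Thus $C'$ is a smaller
counterexample, a contradiction.

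\medskip
\noindent{\it Step 2. There is only one class.}
Suppose that the classes are $F_1,\ldots,F_m$, with $m\ge2$. By Step 1 each contains a circuit, so
$n_i:=|V(F_i)|\ge4$. Let $s_i$ be the number of vertices that $F_i$ shares with other classes. If
$s_i\le2$, then $F_i$ has an unshared vertex, any other class has a vertex outside $V(F_i)$, and the
$s_i$ shared vertices separate these two. Hence $s_i\ge3$ for all $i$.

By Lemma~\ref{grow}, each $F_i$ contains a Laman graph on $V(F_i)$. By Step 1, the union of these
edge-disjoint graphs contains no circuit, so it is sparse. Therefore
$$2n-3\ \ge\ \sum_{i=1}^m(2n_i-3)\ \ge\ \sum_{i=1}^m(2n_i-s_i)\ \ge\ 2n .$$
The last inequality holds because a vertex in one class contributes $2$ to the sum, and a vertex in
$t\ge2$ classes contributes $t$. This is a contradiction.

\medskip
\noindent{\it Step 3. $H$ is complete.}
Let $S_0$ be a maximal clique, and suppose that $S_0\neq[n]$. By Step 2 and Lemma~\ref{grow}, we can
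list the other vertices as $v_1,v_2,\ldots$ so that each $v_j$ is adjacent to both endpoints of an
edge inside $S_{j-1}:=S_0\cup\{v_1,\ldots,v_{j-1}\}$. All the sets $S_j$ are rigid. The neighbors of
$v_j$ in $S_{j-1}$ form a clique: by construction if there are two of them, and because $H$ is closed
if there are more.

By maximality, some $w\in S_0$ is not adjacent to $v_1$. Let $u_1,u_2\in S_0$ be neighbors of $v_1$.
There is no third neighbor $u_3\in S_0$. Otherwise $S_1\setminus\{u_3\}$ would be a rigid set of at
least three neighbors of $u_3$, hence a clique, although it contains $v_1$ and $w$.

By $3$-connectivity, there is a path from $v_1$ to $w$ that avoids $u_1,u_2$. Take a shortest one,
and let $j$ be the largest index for which $v_j$ is on it. The second vertex of the path is not in
$S_0$, so $j>1$ and $v_j$ is an interior vertex. Its two neighbors on the path lie in $S_{j-1}$, so
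they are adjacent. The path can thus be shortened, a contradiction.
\hfill$\square$

\section{Necessity of the conditions}

We now complete the proofs of the two characterizations, which are Theorems 17 and 18 of~\cite{Raz}.

\begin{theorem}\label{lamaniff}
A graph $G$ on $[n]$ satisfies $\dim X_G=2n+3$ if and only if it contains a Laman graph on $[n]$.
\end{theorem}

\begin{theorem}\label{hendiff}
For a graph $G$ on $[n]$, with $n\ge4$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $G$ is a Hendrickson graph.
\item[\rm(ii)] Every irreducible component of $X_G$ of maximal dimension lies in $X_{K_n}$.
\item[\rm(iii)] Every generic realization $L$ of $G$ by distinct lines has $G_L=K_n$.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} The assumption $n\ge4$ is implicit in~\cite{Raz}. For $n=2,3$,
Theorem~\ref{lamaniff} shows that (ii) holds exactly when $G=K_n$.

\medskip
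We use real lines, and write $p_i=(c_i,d_i)$ and $q_i=(-b_i,a_i)$. Then~\eqref{meet} becomes
\begin{equation}\label{inner}
g_{ij}=\langle p_i-p_j,\;q_i-q_j\rangle=0 .
\end{equation}
For fixed $\p=(p_1,\ldots,p_n)\in\R^{2n}$, the edges of $G$ thus impose a linear system
$R_G(\p)\q=0$ on $\q=(q_1,\ldots,q_n)$. The matrix $2R_G(\p)$ is the Jacobian of the
{\it edge function}
$$f_G(\p)=\big(\|p_i-p_j\|^2\big)_{ij\in E(G)} .$$
Call $\p$ {\it injective} if the points $p_i$ are distinct; the lines are then distinct too. By
Lemma~\ref{real}, real dimension counts give lower bounds on complex dimensions.

\begin{lemma}\label{maxwell}
If $G$ is not rigid, then $\rank R_G(\p)\le2n-4$ for every $\p\in\R^{2n}$.
\end{lemma}

\begin{proof}
This is Maxwell's count. Take a nonempty set of linearly independent rows, whose edges have $k$
endpoints in all. The rows are nonzero, so the corresponding $k$ points do not all coincide. Hence two
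independent translations and the rotation $q_i=p_i^\perp$ give three independent vectors of
$\R^{2k}$ orthogonal to these rows. There are therefore at most $2k-3$ rows. So independent rows
always correspond to a sparse set of edges, and $2n-3$ of them would give a Laman graph on $[n]$.
\end{proof}

\begin{lemma}\label{sing}
If $G$ is $3$-connected but not redundant, then
$$\Sigma:=\{\p\in\R^{2n}\mid\rank R_G(\p)\le2n-4\}$$
has dimension at least $2n-1$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma\neq\R^{2n}$. Choose an edge $ij$ such that $G':=G-ij$ is not rigid. The
rank of $R_{G'}$ is at most $2n-4$ everywhere, by Lemma~\ref{maxwell}, so it equals $2n-4$ on the
open set $\R^{2n}\setminus\Sigma$. By the constant rank theorem, the image of $f_{G'}$ has dimension
at least $2n-4$. Also, near any $\p\notin\Sigma$, the fiber of $f_{G'}$ through $\p$ is a manifold
with tangent space $\ker R_{G'}(\p)$.

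Since $G'$ is connected, each nonempty fiber is compact up to translation. So $\|p_i-p_j\|^2$
attains its maximum on the fiber, at some point $\p$. If $\p\notin\Sigma$, the differential of this
function vanishes on $\ker R_{G'}(\p)$. But then $\rank R_G(\p)=\rank R_{G'}(\p)=2n-4$, a
contradiction. Thus $\Sigma$ meets every nonempty fiber.

Both $\Sigma$ and the fibers are invariant under rigid motions of the plane. So, except over the
value $0$, each of these intersections has dimension at least three. By Lemma~\ref{fiber},
$\dim\Sigma\ge(2n-4)+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lamaniff}]
If $G$ is rigid, apply Theorem~\ref{laman}. If not, Lemma~\ref{maxwell} gives a space of solutions
$\q$ of dimension at least four for every injective $\p$. Hence $\dim X_G\ge2n+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hendiff}]
Conditions (ii) and (iii) are equivalent, because generic realizations by distinct lines are dense
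in each component of maximal dimension. Theorems~\ref{laman} and~\ref{hend} show that (i) implies (ii).

Assume (ii). Then $\dim X_G\le\dim X_{K_n}=2n+3$. Let $N\subset\hat X_G$ be the set of realizations
that contain a skew pair. It misses all components of maximal dimension, so $\dim N\le2n+2$. We show
that $\dim N\ge2n+3$ if $G$ is not Hendrickson.

Suppose first that $G$ is not $3$-connected. As $n\ge4$, we can relabel the vertices and partition
$[n]$ into $\{1,2\}$ and two nonempty sets $A,B$ with no edge between $A$ and $B$. Choose
$\ell_1,\ell_2$ meeting at a point $o$ and spanning a plane $h$. Choose the lines of $A$ through $o$,
and those of $B$ in $h$. A general such choice lies in $N$, so $\dim N\ge7+2(n-2)=2n+3$.

Suppose next that $G$ is $3$-connected but not redundant. The non-injective $\p$ form a set of
dimension $2n-2$, and the collinear $\p$ a set of dimension $n+2\le2n-2$. By Lemma~\ref{sing},
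removing both from $\Sigma$ leaves a set of dimension at least $2n-1$. For each remaining $\p$, the
solutions $\q$ form a space of dimension at least four. The directions $(p_i,1)$ span $\C^3$, so the
lines are neither all coplanar nor all parallel. If they meet pairwise, they therefore pass through a
common point of $\R^3$, and this point determines $\q$. This accounts for a set of solutions of
dimension only three, and all other solutions give points of $N$. Hence $\dim N\ge(2n-1)+4=2n+3$.
\end{proof}

\section{An application}

As in~\cite{Raz}, the theorem on lines yields the theorem of Connelly~\cite{Con} and Jackson and
Jord\'an~\cite{JJ} on global rigidity in the plane. The deduction is now independent of the results of
both papers.

\begin{corollary}
Let $G$ be a Hendrickson graph on $[n]$, and let the coordinates of $\p\in\R^{2n}$ be algebraically
independent over $\Q$. Then every $\p'\in\R^{2n}$ with $f_G(\p')=f_G(\p)$ is congruent to $\p$.
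\end{corollary}

\begin{proof}
The points of $\p'$ do not all coincide. After applying to $\p'$ a rigid motion whose three
parameters are algebraically independent over $\Q(\p,\p')$, we may therefore assume that
$\Q(\p,\p')$ has transcendence degree at least $2n+3$. Consider the lines with parameters
$(p_i-p_i',\,p_i+p_i')$ in place of $(p_i,q_i)$; this is a form of the Elekes--Sharir
transformation~\cite{ES}. They are distinct, since $\p$ is injective, and~\eqref{inner} gives
$$g_{ij}=\|p_i-p_j\|^2-\|p'_i-p'_j\|^2 .$$
So they form a point of $\hat X_G$. The components of $X_G$ are defined over the algebraic numbers,
so a component through this point has dimension at least $2n+3$. By Theorems~\ref{laman}
and~\ref{hend}, all the $g_{ij}$ vanish at the point.
\end{proof}

\appendix
\section{Standard tools}

Polynomial images of constructible sets over $\C$ are constructible, and those of semialgebraic sets
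over $\R$ are semialgebraic. For this and the next two lemmas, see
\cite[Exercises II.3.19 and II.3.22]{Har} and \cite[Chapter 2 and Section 9.3]{BCR}.

\begin{lemma}\label{fiber}
Let $\varphi:A\to B$ be a surjective polynomial map between nonempty complex constructible sets, or
between nonempty real semialgebraic sets. If all fibers have dimension at most $k$, then
$\dim A\le\dim B+k$. If all fibers have dimension at least $k$, then $\dim A\ge\dim B+k$.
\end{lemma}

\begin{lemma}\label{real}
The Zariski closure in $\C^D$ of a $k$-dimensional semialgebraic subset of $\R^D$ has complex
dimension $k$.
\end{lemma}

\begin{lemma}[{\cite[Sections 1.1 and 1.4]{Ox}}]\label{matroid}
Let $\mathcal C$ be a family of nonempty subsets of a finite set, none containing another. Suppose
that, for all distinct $C,D\in\mathcal C$ and all $f\in C\cap D$, the set $(C\cup D)\setminus\{f\}$
contains a member of $\mathcal C$. Then $\mathcal C$ is the family of circuits of a matroid.
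Moreover, that member can be chosen to contain any prescribed $e\in C\setminus D$.
\end{lemma}

\end{document}
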